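\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
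\newcommand{\cX}{\mathcal X}
\newcommand{\PX}{\mathscr P(\cX)}
\newcommand{\lM}{\lambda_{\mathrm{MLSI}}}
\newcommand{\lT}{\lambda_{\mathrm T}}
\newcommand{\lG}{\lambda_{\mathrm G}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\MLSI}{MLSI}

\begin{document}

\title[Concentration and entropic Ricci curvature]{Modified logarithmic Sobolev inequalities for Markov chains via concentration and entropic Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positivity of the curvature in the discrete Bakry--\'Emery theorem of Erbar and Maas can be replaced by concentration of measure. A finite reversible Markov chain with entropic Ricci curvature at least $-\kappa$ and concentration profile $Me^{-\lambda r^2/2}$ satisfies a modified logarithmic Sobolev inequality with constant of order $\lambda$ whenever $\lambda>\kappa$. This range is optimal. The result is a discrete analogue of a theorem of E.~Milman and proves the Gaussian case of a conjecture of Erbar and Fathi.

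In non-negative curvature we deduce that the modified logarithmic Sobolev, Talagrand and sub-Gaussian constants agree up to a universal factor. The corresponding passage from exponential concentration to a Poincar\'e inequality is false in general. We prove it with an optimal logarithmic loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Bakry--\'Emery \cite{BE85} and Otto--Villani \cite{OV00}, positive Ricci curvature implies a logarithmic Sobolev inequality, this implies Talagrand's inequality, and the latter yields Gaussian concentration. Erbar and Maas \cite[Theorem 1.5]{EM12} carried these implications over to finite Markov chains. Their curvature, also studied by Mielke \cite{Mie13}, is defined by convexity of the entropy along the geodesics of the transport metric $\cW$ from \cite{Ma11}.

On manifolds, positivity of the curvature is not essential. Following work of Wang \cite{Wa97}, E.~Milman \cite{Mil09,Mil10} proved that the implications can be reversed, with dimension-free constants, if the curvature is not too negative. Other proofs were given by Ledoux \cite{Le11} and by Gozlan, Roberto and Samson \cite{GRS11}. These arguments use geometric measure theory, the chain rule, or geodesics in the underlying space, none of which is available for a Markov chain.

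In the discrete setting, Erbar and Fathi \cite{EF18} showed that non-negative curvature and diameter $D$ give a modified logarithmic Sobolev inequality with constant $c/D^2$. They also treated a square-exponential moment of the distance to a point. Since such bounds deteriorate with the dimension, they conjectured that the diameter can be replaced by a concentration bound, as in Milman's work. There are two statements to consider: that Gaussian concentration controls the modified logarithmic Sobolev constant, and that exponential concentration controls the spectral gap. In this paper we prove the first in the optimal range of parameters. We disprove the second, and find its sharp replacement.

\subsection*{Main results}
Let $K$ be an irreducible Markov kernel on a finite set $\cX$ with at least two points, reversible with respect to the probability measure $\pi$. We write $\E$, $\Var$ and $\ip{\cdot,\cdot}$ for the mean, variance and inner product under $\pi$, and $\PX$ for the set of probability densities. Let $\theta(a,b)=\int_0^1a^{1-p}b^p\dd p$ be the logarithmic mean, and put
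\begin{align*}
\cE(f,g)&=\frac12\sum_{x,y}(f(y)-f(x))(g(y)-g(x))K(x,y)\pi(x),\\
\cA(\rho,f)&=\frac12\sum_{x,y}(f(y)-f(x))^2\,\theta(\rho(x),\rho(y))K(x,y)\pi(x).
\end{align*}
The entropy is $\cH(\rho)=\ip{\rho,\log\rho}$. The Fisher information is $\cI(\rho)=\cE(\rho,\log\rho)$, or $+\infty$ if $\rho$ vanishes somewhere. The metric $\cW$ is generated by the action $\cA$ (see Section \ref{sec:prelim}), and $\Ric(K)\ge-\kappa$ means that $\cH$ is $(-\kappa)$-convex along $\cW$-geodesics.

The metric $\cW$ induces a distance on $\cX$ and a Lipschitz seminorm on functions:
\[
d_\cW(x,y)=\cW\Big(\frac{\one_{\{x\}}}{\pi(x)},\frac{\one_{\{y\}}}{\pi(y)}\Big),
\qquad [f]=\max_{\rho\in\PX}\cA(\rho,f)^{1/2}.
\]
We consider the following inequalities, required for all $\rho\in\PX$ and $f\in\R^\cX$:
\begin{align}
\cH(\rho)&\le\frac1{2\lambda}\cI(\rho),\tag{MLSI($\lambda$)}\\
\cW(\rho,\one)^2&\le\frac2\lambda\cH(\rho),\tag{T$_\cW$($\lambda$)}\\
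\log\E e^{f-\E f}&\le\frac{[f]^2}{2\lambda}.\tag{G($\lambda$)}
\end{align}
Their best constants are denoted by $\lM$, $\lT$ and $\lG$, and the spectral gap of $I-K$ by $\lambda_1$.

\begin{definition}
We say that $\pi$ has \emph{$d_\cW$-concentration} with profile $\alpha$ if
\[
\pi\big(d_\cW(\cdot,A)\ge r\big)\le\alpha(r)\qquad\text{whenever $r>0$ and $\pi(A)\ge\tfrac12$}.
\]
We say that it has \emph{$\cA$-concentration} with profile $\alpha$ if
\[
\pi(f\ge\med f+r)\le\alpha(r)\qquad\text{whenever $r>0$ and $[f]\le1$},
\]
where $\med f$ is any median of $f$.
\end{definition}

The first notion uses the same distance as \cite{EF18}. It implies the second with the same profile.

\begin{theorem}[Gaussian concentration]\label{thm:main}
Let $\Ric(K)\ge-\kappa$ with $\kappa\ge0$, and let $M\ge1$. Assume one of the following:
\begin{enumerate}
\item $\lambda>\kappa$, and $\pi$ has $d_\cW$-concentration with profile $Me^{-\lambda r^2/2}$;
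\item $\lambda>\kappa$, and $\cW(\rho,\one)^2\le\frac2\lambda\big(\cH(\rho)+\log M\big)$ for all $\rho\in\PX$;
\item $\lambda>4\kappa$, and $\pi$ has $\cA$-concentration with profile $Me^{-\lambda r^2/2}$.
\end{enumerate}
Then $\MLSI(c\lambda)$ holds, where $c>0$ depends only on $M$ and $\kappa/\lambda$. If $\kappa=0$, one can take $c=c_0/\log(2M)$ with a universal $c_0>0$.
\end{theorem}

The constant does not involve the size of $\cX$, its diameter, or the smallest transition probability. Part (1) is optimal in two respects. It fails for $\lambda=\kappa$ (Proposition \ref{prop:threshold}), and for $\kappa=0$ the order $\lambda/\log(2M)$ cannot be improved (Example \ref{ex:M}). Part (2) extends \cite[Proposition 7.8]{EM12}, which is the case $M=1$. Part (3) allows us to reverse the implications of Erbar and Maas.

\begin{theorem}[Equivalence]\label{thm:equiv}
There is a universal constant $C$ such that, if $\Ric(K)\ge0$, or more generally if $\Ric(K)\ge-\lG/10$, then
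\[
\lM\le\lT\le\lG\le C\lM.
\]
\end{theorem}

Thus the curvature in the discrete Bakry--\'Emery bound is replaced by a quantity which has the exact order of $\lM$ for every non-negatively curved chain. We also obtain a stronger diameter bound.

\begin{corollary}\label{cor:diam}
If $\Ric(K)\ge0$ and $D$ is the diameter of $(\cX,d_\cW)$, then $\lM\ge c\sqrt{\lambda_1}/D$ with a universal $c>0$.
\end{corollary}

Since $\lambda_1\ge\lM$, this contains the bound $\lM\ge c^2/D^2$ of \cite{EF18}. For the biased walk on a path of length $n$ it gives the correct order $1/n$ in place of $1/n^2$ (Example \ref{ex:biased}).

For exponential concentration the discrete theory departs from the Riemannian one. Let $K_*$ be the smallest positive value of $K(x,y)$ with $x\ne y$.

\begin{theorem}[Exponential concentration]\label{thm:exp}
Let $\Ric(K)\ge0$, and assume that $\pi$ has $\cA$-concentration with profile $Me^{-\beta r}$, where $M\ge1$ and $\beta>0$. Then, with a universal $c>0$,
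\[
\lambda_1\ge\frac{c}{\log^2(2M)}\cdot\frac{\beta^2}{\log(2/K_*)}.
\]
The order $\log(2/K_*)$ of the loss is optimal, even for $d_\cW$-concentration with $M=1$.
\end{theorem}

We do not know the best factor that can replace $4$ in Theorem \ref{thm:main}(3). Nor do we know whether arbitrarily slow profiles control $\lambda_1$ when the constants may depend on $K_*$.

The proof of Theorem \ref{thm:main} has two parts. First, for the heat semigroup $P_t$, the curvature bound makes $P_s\log P_{t-s}e^\phi$ a subsolution of the Hamilton--Jacobi equation associated with $\cW$. Together with concentration, this gives decay of the entropy for bounded densities, up to an additive error. Second, we remove the error. For diffusions one would use Rothaus' lemma \cite{Ro85} and the chain rule. Here we give a tightening argument at the level of the semigroup, which needs no curvature assumption.

\subsection*{Related work}
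On manifolds, the threshold $\lambda>\kappa$ appears in \cite{Mil10}, and for the integrability criterion in \cite{CW07}. The interpolation $P_s\log P_{t-s}$ is the classical route to the log-Harnack inequality \cite{BGL01,Wa10}. The discrete operator $\Upsilon$ produced by differentiating it is central in \cite{WZ21}. The duality between $\cW$ and Hamilton--Jacobi subsolutions is due to \cite{EMW19,GLM19}, and we use only its easy half.

A log-Harnack inequality for Markov chains is also the subject of the recent preprint \cite{DLZ26}. We have not compared its hypotheses with ours, and we claim no priority for Corollary \ref{cor:harnack}(1).

For Ollivier's curvature, results of Milman type were obtained by M\"unch \cite{Mu23}, and criteria for entropy contraction by Caputo, M\"unch and Salez \cite{CMS25}. That curvature is not comparable with the one used here \cite{KLMP24}. The factor $\log(1/K_*)$ is familiar from the comparison of logarithmic Sobolev constants by Salez, Tikhomirov and Youssef \cite{STY23}. In Section \ref{sec:exp} we borrow their idea of regularising a function so that its logarithm has bounded increments.

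\subsection*{Organisation of the paper}
Section \ref{sec:prelim} contains preliminaries. The Hamilton--Jacobi inequality is proved in Section \ref{sec:HJ}, and the tightening result in Section \ref{sec:tight}. Sections \ref{sec:gauss} and \ref{sec:exp} treat Gaussian and exponential concentration respectively. The examples showing optimality are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The metric}
Let $\Delta=K-I$ and $P_t=e^{t\Delta}$. By definition, $\cW(\rho_0,\rho_1)^2$ is the infimum of $\int_0^1\cA(\rho_r,\psi_r)\dd r$ over smooth curves $(\rho_r)$ in $\PX$ with these endpoints and measurable $(\psi_r)$ such that
\[
\partial_r\rho_r(x)+\sum_y(\psi_r(y)-\psi_r(x))\,\theta(\rho_r(x),\rho_r(y))K(x,y)=0.
\]
For such a pair, summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
|\ip{\partial_r\rho_r,f}|\le\cA(\rho_r,f)^{1/2}\cA(\rho_r,\psi_r)^{1/2}.
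\end{equation}
Hence
\begin{equation}\label{eq:lip}
|\ip{\rho-\sigma,f}|\le[f]\,\cW(\rho,\sigma),\qquad|f(x)-f(y)|\le[f]\,d_\cW(x,y).
\end{equation}
Taking $A=\{f\le\med f\}$, we see that $d_\cW$-concentration implies $\cA$-concentration.

\subsection{Ricci curvature}
By \cite[Theorem 3.1]{EF18}, the bound $\Ric(K)\ge-\kappa$ is equivalent to the gradient estimate
\begin{equation}\label{eq:GE}
\cA(\rho,P_tf)\le e^{2\kappa t}\cA(P_t\rho,f)\qquad(\rho\in\PX,\ f\in\R^\cX,\ t\ge0).
\end{equation}
Let $\rho>0$. The identity $a-b=\theta(a,b)(\log a-\log b)$, the Cauchy--Schwarz inequality and \eqref{eq:GE} give
\begin{align*}
\cI(P_t\rho)=\cE(\rho,P_t\log P_t\rho)
&\le\cI(\rho)^{1/2}\cA(\rho,P_t\log P_t\rho)^{1/2}\\
&\le e^{\kappa t}\cI(\rho)^{1/2}\cI(P_t\rho)^{1/2}.
\end{align*}
Since $\partial_t\cH(P_t\rho)=-\cI(P_t\rho)$, it follows that
\begin{equation}\label{eq:dissip}
\cH(\rho)-\cH(P_t\rho)\le\cI(\rho)\int_0^te^{2\kappa s}\dd s.
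\end{equation}

\subsection{Tail bounds}
We use two elementary facts. Let $M\ge1$ and $N\ge0$. If $Z\ge0$ satisfies $\pi(Z\ge s)\le Me^{-s}$ for all $s>0$, and $\rho\in\PX$ satisfies $\rho\le e^N$, then
\begin{equation}\label{eq:tail}
\ip{\rho,Z}\le\int_0^\infty\min\{1,Me^{N-s}\}\dd s=N+\log(eM).
\end{equation}
Next, with $L=\log_2(2M)\ge1$ we have
\begin{equation}\label{eq:M}
\min\{\tfrac12,Me^{-u}\}\le(\tfrac12)^{1-1/L}(Me^{-u})^{1/L}=e^{-u/L}.
\end{equation}
Any concentration profile can be truncated at $\frac12$. We may therefore replace $M$ by $1$ if we divide $\lambda$, or $\beta$, by $L$.

\section{A Hamilton--Jacobi inequality}\label{sec:HJ}

In this section we assume that $\Ric(K)\ge-\kappa$ with $\kappa\ge0$, and we set
\[
\tau(t)=\int_0^te^{-2\kappa s}\dd s.
\]

\begin{proposition}\label{prop:HJ}
Let $\phi\in\R^\cX$, $t>0$, and $u_s=P_s\log P_{t-s}e^\phi$ for $s\in[0,t]$. Then
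\[
\ip{\rho,\partial_su_s}+e^{-2\kappa s}\cA(\rho,u_s)\le0\qquad\text{for all }\rho\in\PX.
\]
\end{proposition}

\begin{proof}
Put $v=\log P_{t-s}e^\phi$. Then $\partial_su_s=P_s(\Delta v-e^{-v}\Delta e^v)=-P_s\Upsilon(v)$, where
\[
\Upsilon(v)(x)=\sum_yK(x,y)\big(e^{v(y)-v(x)}-1-(v(y)-v(x))\big).
\]
For $a,b\ge0$, $z\in\R$ and $p\in(0,1)$, the arithmetic-geometric mean inequality gives
\[
a^{1-p}b^p\le(1-p)ae^{pz}+pbe^{-(1-p)z}.
\]
Integrating in $p$ we obtain
\[
z^2\theta(a,b)\le a(e^z-1-z)+b(e^{-z}-1+z),
\]
which is also a form of \cite[Lemma 2.2]{EM12}. By reversibility, it follows that $\ip{\sigma,\Upsilon(v)}\ge\cA(\sigma,v)$ for every $\sigma\in\PX$. We take $\sigma=P_s\rho$ and apply \eqref{eq:GE}:
\[
-\ip{\rho,\partial_su_s}=\ip{P_s\rho,\Upsilon(v)}\ge\cA(P_s\rho,v)\ge e^{-2\kappa s}\cA(\rho,P_sv).\qedhere
\]
\end{proof}

The first consequence below is a log-Harnack inequality. The second replaces the pointwise bounds on $\nabla\log P_te^\phi$ that are used for diffusions.

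\begin{corollary}\label{cor:harnack}
Let $\phi\in\R^\cX$ and $t>0$.
\begin{enumerate}
\item For all $\rho,\sigma\in\PX$,
\begin{equation}\label{eq:harnack}
\ip{\rho,P_t\phi}\le\ip{\sigma,\log P_te^\phi}+\frac{\cW(\rho,\sigma)^2}{4\tau(t)}.
\end{equation}
\item If $0\le\phi\le N$, there is a function $f$ such that
\begin{equation}\label{eq:sandwich}
P_t\phi\le f\le\log P_te^\phi\qquad\text{and}\qquad[f]^2\le N/\tau(t).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Define $w_r=u_s$ for $r=\tau(s)/\tau(t)\in[0,1]$. Then $w_0=\log P_te^\phi$, $w_1=P_t\phi$, and
\begin{equation}\label{eq:w}
\ip{\rho,\partial_rw_r}\le-\tau(t)\cA(\rho,w_r)\qquad\text{for all }\rho\in\PX.
\end{equation}
Let $(\rho_r,\psi_r)$ be an admissible pair joining $\sigma$ to $\rho$. By \eqref{eq:CS} and \eqref{eq:w},
\[
\partial_r\ip{\rho_r,w_r}\le\cA(\rho_r,w_r)^{1/2}\cA(\rho_r,\psi_r)^{1/2}-\tau(t)\cA(\rho_r,w_r)\le\frac{\cA(\rho_r,\psi_r)}{4\tau(t)}.
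\]
Integrating in $r$ and minimising over pairs proves (1).

For (2), take $f=\int_0^1w_r\dd r$. Applying \eqref{eq:w} to point masses shows that $w_r(x)$ is non-increasing in $r$, so $w_1\le f\le w_0$. Since $\cA(\rho,\cdot)$ is convex,
\[
\cA(\rho,f)\le\int_0^1\cA(\rho,w_r)\dd r\le\frac{\ip{\rho,w_0-w_1}}{\tau(t)}\le\frac N{\tau(t)}.\qedhere
\]
\end{proof}

\begin{remark}
The H$\cW$I inequality of \cite{EM12} with constant $-\kappa$ follows from \eqref{eq:harnack}. Take $\sigma=\one$ and $\phi=\log P_t\rho$, and put $s=\int_0^te^{2\kappa r}\dd r$, so that $1/\tau(t)=1/s+2\kappa$. Jensen's inequality and \eqref{eq:dissip} give $\cH(\rho)\le s\cI(\rho)+(\frac1{4s}+\frac\kappa2)\cW(\rho,\one)^2$, and one optimises over $s>0$.
\end{remark}

\section{Tightening}\label{sec:tight}

Each hypothesis of Theorem \ref{thm:main} will be shown to imply the following defective estimate.

\begin{definition}\label{def:D}
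Let $t>0$, $\eta\in(0,1)$ and $m\ge0$. We say that $\mathrm D(t,\eta,m)$ holds if
\begin{equation}\label{eq:D}
\ip{P_t\rho,\phi}\le\log\ip{P_t\sigma,e^\phi}+\eta N+m
\end{equation}
for all $N\ge0$, all $\phi:\cX\to[0,N]$, and all $\rho,\sigma\in\PX$ with $\rho\le e^N$ and $\sigma\le2$.
\end{definition}

No curvature bound is assumed in the next result.

\begin{theorem}[Tightening]\label{thm:tight}
Assume $\mathrm D(t,\eta,m)$ and put $\gamma=(1-\eta)/4$. There is a constant $C\ge1$, depending only on $\eta$ and $m$, such that
\[
\cH(P_{Ct}\rho)\le(1-\gamma)\cH(\rho)\qquad\text{for all }\rho\in\PX.
\]
\end{theorem}

We split $\rho$ into a bounded part and a tail. The bounded part is controlled by the spectral gap.

\begin{lemma}\label{lem:gap}
If $\mathrm D(t,\eta,m)$ holds, then $\lambda_1t\ge c(\eta,m)>0$.
\end{lemma}

\begin{proof}
Let $0<\pi(A)\le\frac12$ and $\xi=\ip{\one_{A^c},P_t\one_A}/\pi(A)\in(0,1]$. We apply \eqref{eq:D} with
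\[
N=\log\frac1{\xi\pi(A)},\qquad\phi=N\one_A,\qquad\rho=\frac{\one_A}{\pi(A)},\qquad\sigma=\frac{\one_{A^c}}{\pi(A^c)}.
\]
Here $\ip{P_t\rho,\phi}=(1-\xi)N$ and $\ip{P_t\sigma,e^\phi}\le1+2e^N\xi\pi(A)=3$. Therefore
\[
(1-\eta-\xi)N\le m+\log3.
\]
So either $\xi\ge(1-\eta)/2$, or $\log(1/\xi)\le N\le2(m+\log3)/(1-\eta)$. The reversible kernel $P_t$ thus has conductance at least some $\xi_0(\eta,m)>0$. Cheeger's inequality \cite{LS88} gives $\lambda_1t\ge1-e^{-\lambda_1t}\ge\xi_0^2/2$.
\end{proof}

The next lemma controls the tail. Its point is that the error is proportional to the mass $\delta$ of the tail, and not to $\delta\log(1/\delta)$. We write $\log_+=\max\{\log,0\}$ and use Young's inequality in the form
\begin{equation}\label{eq:young}
ab\le a\log_+a+e^b-1\qquad(a,b\ge0).
\end{equation}

\begin{lemma}\label{lem:tailpart}
Assume $\mathrm D(t,\eta,m)$, and let $P=P_T$ with $T\ge t$. If $g\ge0$ and $\delta:=\E g\le1$, then
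\[
\ip{Pg,\log(1+Pg)}\le(\eta+\gamma)\ip{g,\log_+g}+(m+2+\gamma^{-1})\delta.
\]
\end{lemma}

\begin{proof}
First let $\rho\in\PX$ with $\rho\le e^N$. We apply \eqref{eq:D} to the densities $P_{T-t}\rho$ and $\one$ and to the function $\log_+P\rho$, whose exponential has mean at most $2$. This gives
\begin{equation}\label{eq:flat}
\ip{P\rho,\log_+P\rho}\le\eta N+m+1.
\end{equation}

We may assume that $\delta>0$. Put $\phi=\log(1+Pg)$, so that $\E[e^\phi-1]=\delta$, and put $Z=(P\phi-m-2)_+$. We claim that
\begin{equation}\label{eq:Z}
\pi(Z\ge s)\le\delta e^{-s/\eta}\qquad(s>0).
\end{equation}
Suppose that $A=\{Z\ge s\}$ is non-empty. Write $\pi(A)=e^{-N}$ and $\delta=e^{-\ell}$, and let $\nu=P\one_A/\pi(A)\le e^N$. By \eqref{eq:young} with $a=\delta\nu$ and $b=\phi$,
\[
m+2+s\le\ip{\nu,\phi}\le\ip{\nu,(\log\nu-\ell)_+}+1.
\]
This forces $N>\ell\ge0$. By convexity, $(u-\ell)_+\le\frac{N-\ell}Nu_+$ for all $u\le N$. Hence \eqref{eq:flat} yields
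\[
\ip{\nu,(\log\nu-\ell)_+}\le\frac{N-\ell}N(\eta N+m+1)\le\eta(N-\ell)+m+1.
\]
It follows that $s\le\eta(N-\ell)$, which is \eqref{eq:Z}.

Let $\eta'=\eta+\gamma<1$. By \eqref{eq:Z},
\[
\E[e^{Z/\eta'}-1]\le\frac\delta{\eta'}\int_0^\infty e^{s/\eta'-s/\eta}\dd s=\frac{\eta\delta}\gamma.
\]
Using \eqref{eq:young} with $a=g$ and $b=Z/\eta'$, we conclude that
\[
\ip{Pg,\phi}=\ip{g,P\phi}\le(m+2)\delta+\ip{g,Z}\le(m+2)\delta+\eta'\ip{g,\log_+g}+\frac\delta\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $\Phi(a)=a\log a-a+1\ge0$, so that $\cH(\rho)=\E\Phi(\rho)$. For $a\ge0$ and $b>0$ we have
\[
\Phi(a+b)\le\Phi(a)+b\log(a+b),\qquad\log(a+b)\le\log(1+b)+\frac{a-1}{1+b}.
\]
Moreover $\Phi(a)\le(a-1)^2$ and $\frac b{1+b}|a-1|\le(a-1)^2+b$. Hence
\begin{equation}\label{eq:Phi}
\Phi(a+b)\le2(a-1)^2+b\log(1+b)+b\qquad(a,b\ge0).
\end{equation}

Define $R>1$ by $\gamma\log R=m+6+\gamma^{-1}$. Write $\rho=h+g$ with $h=\min\{\rho,R\}$ and $g=(\rho-R)_+$, and let $\delta=\E g\le1$. For $P=P_T$ with $T\ge t$,
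\[
\E[(Ph-1)^2]=\Var(Ph)+\delta^2\le e^{-2\lambda_1T}\E[(h-1)^2]+\delta.
\]
By \eqref{eq:Phi} with $a=Ph$ and $b=Pg$, and by Lemma \ref{lem:tailpart},
\[
\cH(P\rho)\le2e^{-2\lambda_1T}\E[(h-1)^2]+(\eta+\gamma)\ip{g,\log_+g}+(m+5+\gamma^{-1})\delta.
\]
Since $\Phi''\ge1/R$ on $(0,R]$, we have $(h-1)^2\le2R\Phi(h)\le2R\Phi(\rho)$. Since $\Phi(\rho)\ge\int_0^g\log(R+u)\dd u$, we also have
\[
g\log R\le\Phi(\rho),\qquad g\log_+g\le\Phi(\rho)+g.
\]
Consequently
\[
\cH(P\rho)\le\Big(4Re^{-2\lambda_1T}+\eta+\gamma+\frac{m+6+\gamma^{-1}}{\log R}\Big)\cH(\rho).
\]
The last fraction equals $\gamma$. By Lemma \ref{lem:gap}, the first term is at most $\gamma$ for $T=Ct$ with a suitable $C=C(\eta,m)\ge1$. As $\eta+3\gamma=1-\gamma$, the proof is complete.
\end{proof}

\section{Gaussian concentration}\label{sec:gauss}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t=t_0/\lambda$ put
\[
\zeta=\frac1{2\lambda\tau(t)}=\Big(2\int_0^{t_0}e^{-2s\kappa/\lambda}\dd s\Big)^{-1}.
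\]
As $t_0\to\infty$, this decreases to $\kappa/\lambda$. We can therefore choose $t_0$ and $\eps>0$, depending only on $\kappa/\lambda$, such that $\eta<1$, where
\[
\eta=(1+\eps)\zeta\ \text{ in cases (1) and (2)},\qquad\eta=2\sqrt\zeta+\eps\ \text{ in case (3)}.
\]
We shall verify $\mathrm D(t,\eta,m)$ with $m$ depending only on $M$ and $\eps$. Let $N,\phi,\rho,\sigma$ be as in Definition \ref{def:D}, and put $S=\ip{\sigma,P_te^\phi}$. By Jensen's inequality, $\ip{\sigma,\log P_te^\phi}\le\log S$.

\emph{Case (1).} Let $B=\{P_te^\phi\le2S\}$. Markov's inequality gives $\ip{\sigma,\one_B}\ge\frac12$, so $\pi(B)\ge\frac14$. Define $r_0>0$ by $\lambda r_0^2/2=\log(5M)$, and let $A=\{d_\cW(\cdot,B)<r_0\}$. Then $\pi(A)\ge\frac12$. Indeed, otherwise concentration around $A^c$ would give $\pi(B)\le\pi(d_\cW(\cdot,A^c)\ge r_0)\le\frac15$.

It follows that \eqref{eq:tail} applies to $Z=\frac\lambda2d_\cW(\cdot,A)^2$. We use \eqref{eq:harnack} for the point masses at $x$ and at a nearest point of $B$. Since $d_\cW(x,B)\le d_\cW(x,A)+r_0$, we get
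\begin{align*}
P_t\phi(x)&\le\log(2S)+\zeta\,\frac\lambda2d_\cW(x,B)^2\\
&\le\log(2S)+\eta Z(x)+(1+\eps^{-1})\log(5M).
\end{align*}
Integrating against $\rho$ and using \eqref{eq:tail} gives \eqref{eq:D}.

\emph{Case (2).} We have $\cH(\rho)\le N$ and $\cH(\sigma)\le\log2$. By the triangle inequality,
\[
\frac\lambda2\cW(\rho,\sigma)^2\le(1+\eps)(N+\log M)+(1+\eps^{-1})\log(2M).
\]
Now \eqref{eq:D} follows from \eqref{eq:harnack}.

\emph{Case (3).} We may assume that $N>0$. Take $f$ as in \eqref{eq:sandwich} and write $f=\sqrt{N/\tau(t)}\,F$, so that $[F]\le1$. We apply \eqref{eq:tail} to $\frac\lambda2(F-\med F)_+^2$ with the density $\rho$, and to $\frac\lambda2(\med F-F)_+^2$ with the density $\sigma$. By the Cauchy--Schwarz inequality,
\[
\ip{\rho-\sigma,F}\le\sqrt{2/\lambda}\,\Big(\sqrt{N+\log(eM)}+\sqrt{\log(2eM)}\Big).
\]
Since $2\sqrt\zeta<1$, this yields
\[
\ip{\rho-\sigma,f}\le2\sqrt{\zeta N}\Big(\sqrt N+2\sqrt{\log(2eM)}\Big)\le\eta N+\eps^{-1}\log(2eM).
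\]
As $\ip{\rho,P_t\phi}\le\ip{\rho,f}$ and $\ip{\sigma,f}\le\log S$, we obtain \eqref{eq:D}.

\emph{Conclusion.} In each case, Theorem \ref{thm:tight} and \eqref{eq:dissip} at time $Ct$ give
\[
\gamma\cH(\rho)\le\frac{Ct_0}\lambda\,e^{2Ct_0\kappa/\lambda}\,\cI(\rho)\qquad\text{for all }\rho\in\PX.
\]
This is $\MLSI(c\lambda)$ with $c=c(M,\kappa/\lambda)$.

Finally let $\kappa=0$. Each of the three hypotheses remains true with $(\lambda,M)$ replaced by $(\lambda/\log_2(2M),2)$. For (1) and (3) this follows from \eqref{eq:M}, and for (2) it is immediate. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The inequality $\lM\le\lT$ is \cite[Theorem 7.5]{EM12}. If T$_\cW(\lambda)$ holds, then by \eqref{eq:lip} and the variational formula for the entropy,
\[
\log\E e^{f-\E f}=\sup_\rho\big\{\ip{\rho-\one,f}-\cH(\rho)\big\}\le\sup_{h\ge0}\big\{[f]\sqrt{2h/\lambda}-h\big\}=\frac{[f]^2}{2\lambda}.
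\]
Hence $\lT\le\lG$.

Now let $[f]\le1$. Chernoff's bound gives $\pi(\pm(f-\E f)\ge r)\le e^{-\lG r^2/2}$ for $r\ge0$. Therefore $|\med f-\E f|\le r_1:=\sqrt{2\log2/\lG}$. Since $(r-r_1)_+^2\ge r^2/2-r_1^2$, the measure $\pi$ has $\cA$-concentration with profile $2e^{-\lG r^2/4}$. It remains to apply Theorem \ref{thm:main}(3) with $M=2$, $\lambda=\lG/2$ and $\kappa=\lG/10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
We first check that the argument of Aida and Stroock \cite{AS94} applies to the seminorm $[\,\cdot\,]$. By the Cauchy--Schwarz inequality,
\[
(e^{a/2}-e^{b/2})^2=\frac{(a-b)^2}4\Big(\int_0^1e^{((1-p)a+pb)/2}\dd p\Big)^2\le\frac{(a-b)^2}4\theta(e^a,e^b).
\]
Let $[f]\le1$, $\E f=0$ and $\Lambda(s)=\E e^{sf}$. By homogeneity of $\theta$, we get $\cE(e^{sf/2},e^{sf/2})\le\frac{s^2}4\Lambda(s)$. The Poincar\'e inequality then gives $(1-\frac{s^2}{4\lambda_1})\Lambda(s)\le\Lambda(s/2)^2$. Iterating, and using $\Lambda(2^{-k}s)^{2^k}\to1$, we find
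\[
\Lambda(\pm\sqrt{\lambda_1})\le\prod_{k\ge0}(1-4^{-k-1})^{-2^k}\le e^{2/3}<2.
\]
It follows that $\med f\ge-\log4/\sqrt{\lambda_1}$, and that $\pi(f\ge\med f+r)\le8e^{-\sqrt{\lambda_1}\,r}$. By \eqref{eq:lip} this probability vanishes for $r>D$. So $\pi$ has $\cA$-concentration with profile $8e^{-\sqrt{\lambda_1}\,r^2/D}$, and Theorem \ref{thm:main}(3) applies.
\end{proof}

\section{Exponential concentration}\label{sec:exp}

In this section we prove the bound in Theorem \ref{thm:exp}. Its optimality is shown in Proposition \ref{prop:twopoint}.

\begin{proof}[Proof of the bound in Theorem \ref{thm:exp}]
By \eqref{eq:M} we may assume that $M=1$.

\emph{Step 1: an entropy bound.} Let $\rho\in\PX$ satisfy $0<\rho\le e^N$ with $N\ge1$. Put $t=144N/\beta^2$, and take $f$ as in \eqref{eq:sandwich} for $\phi=\log_+P_t\rho$. Then $\cH(P_t\rho)\le\ip{\rho,f}$ and $\E f\le\log\E e^\phi\le\log2$. Applying \eqref{eq:tail} on both sides of a median of $f$, we get
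\[
\ip{\rho-\one,f}\le\sqrt{N/t}\;\frac{N+2}\beta\le\frac N4.
\]
Together with \eqref{eq:dissip} this gives
\begin{equation}\label{eq:expent}
\cH(\rho)\le\frac{144N}{\beta^2}\cI(\rho)+\frac N4+\log2.
\end{equation}

\emph{Step 2: dyadic truncation.} We claim that there are $a>0$ and $g:\cX\to[0,1]$ such that
\begin{equation}\label{eq:g}
\pi(g>0)\le\tfrac12,\qquad a\le\E[g^2]\le\E g\le8a,\qquad\cE(g,g)\le24\lambda_1a.
\end{equation}
Let $\psi$ be an eigenfunction for $\lambda_1$, with its sign chosen so that $\pi(\psi>0)\le\frac12$. Then $\cE(\psi_+,\psi_+)\le\cE(\psi_+,\psi)=\lambda_1\E[\psi_+^2]$. For $k\in\Z$ put
\[
g_k=\min\{(2^{-k}\psi-1)_+,1\},\qquad a_k=\pi(\psi\ge2^k).
\]
We have $\psi_+=\sum_k2^kg_k$, and each $g_k$ is a non-decreasing function of $\psi$. Hence $\sum_k4^k\cE(g_k,g_k)\le\cE(\psi_+,\psi_+)$. Also $\E[\psi_+^2]\le3\sum_k4^ka_k$. Therefore
\[
\sum_k4^k\Big(\frac{\cE(g_k,g_k)}{3\lambda_1}+a_k\Big)\le2\sum_k4^ka_k=8\sum_k4^ka_{k+1}.
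\]
The right-hand side is finite and positive. So for some $k$ with $a_{k+1}>0$, the bracket is at most $8a_{k+1}$. Then $g=g_k$ and $a=a_{k+1}$ satisfy \eqref{eq:g}.

\emph{Step 3: the case $a\le2^{-42}$.} Let
\[
u=(I-\Delta)^{-1}g=\sum_{n\ge0}2^{-n-1}K^ng.
\]
Then $u>0$, $g/2\le u\le1$ and $\E u=\E g$. By the spectral theorem, $\cE(u,u)\le\cE(g,g)$. Since $2u\ge Ku$, the quantity $\ell=|\log u(x)-\log u(y)|$ is at most $\log(2/K_*)$ whenever $K(x,y)>0$. For $\ell>0$,
\[
\big(u(x)^2-u(y)^2\big)\log\frac{u(x)^2}{u(y)^2}=2\ell\coth(\ell/2)\,(u(x)-u(y))^2,
\]
and $\ell\coth(\ell/2)\le2+\ell$. As $\E[u^2]\ge a/4$, the density $\rho=u^2/\E[u^2]$ satisfies
\[
\cI(\rho)\le96\big(4+2\log(2/K_*)\big)\lambda_1.
\]
Moreover $\rho\le e^N$ with $N=\log(4/a)\ge44\log2$. By Jensen's inequality,
\[
\cH(\rho)\ge-2\log\E\sqrt\rho=\log\frac{\E[u^2]}{(\E u)^2}\ge\log\frac1{256a}=N-10\log2.
\]
Thus \eqref{eq:expent} gives $\cI(\rho)\ge\beta^2/288$, and the result follows in this case.

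\emph{Step 4: the case $a>2^{-42}$.} In non-negative curvature, the reverse Poincar\'e inequality \cite[Theorem 3.5]{EF18} states that
\[
2t\cA(\rho,P_tg)\le\ip{\rho,P_t(g^2)-(P_tg)^2}\qquad(\rho\in\PX,\ t>0).
\]
Hence $[P_tg]^2\le1/(8t)$. Concentration gives $\Var F\le4[F]^2/\beta^2$ for every $F$. By \eqref{eq:g} and the Cauchy--Schwarz inequality, $\Var g\ge\frac12\E[g^2]\ge a/2$. Therefore
\[
\frac a2\le\Var(P_tg)+2t\cE(g,g)\le\frac1{2t\beta^2}+48t\lambda_1a.
\]
The choice $t=2/(a\beta^2)$ yields $\lambda_1\ge a\beta^2/384$. Since $\log(2/K_*)\ge\log2$, this completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Multiplying $\Delta$ by $s>0$ multiplies curvature bounds, $\lM$ and $\lambda_1$ by $s$, and $\cW^2$ by $1/s$. We may therefore describe examples by arbitrary jump rates $K(x,y)$, $x\ne y$, and normalise afterwards.

To bound distances we use \cite[Lemmas 2.9 and 3.1]{EM12}, written in terms of measures. If a curve of probability measures $(\mu_s)_{s\in[0,1]}$ has net flux $J_s(x,y)$ across each edge $\{x,y\}$, then the $\cW$-distance between its endpoints is at most
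\begin{equation}\label{eq:length}
\int_0^1\bigg(\sum_{\{x,y\}}\frac{J_s(x,y)^2}{\theta\big(\mu_s(x)K(x,y),\,\mu_s(y)K(y,x)\big)}\bigg)^{1/2}\dd s.
\end{equation}

\subsection{The two-point space}
The chains on $\{0,1\}$ below have non-negative curvature by \cite[Proposition 6.3]{EM12}.

\begin{proposition}\label{prop:twopoint}
Let $h\ge1$, $K(1,0)=\frac12$ and $K(0,1)=\frac12e^{-h}$. Then $\pi$ has $d_\cW$-concentration with profile $e^{-\beta r}$, where $\beta^2=h/36$. On the other hand, $\lambda_1\le1$ and $\log(2/K_*)=h+\log4$.
\end{proposition}

Letting $h\to\infty$, we see that no bound $\lambda_1\ge c(M)\beta^2$ holds, and that the loss in Theorem \ref{thm:exp} has the optimal order.

\begin{proof}
We have $\lambda_1=\frac12(1+e^{-h})$ and $\theta(\frac12e^{-h},\frac12)\ge\frac1{4h}$. Applying \eqref{eq:length} to $\mu_s=(1-s,s)$ gives
\[
d_\cW(0,1)\le2\sqrt h\int_0^1\frac{\dd s}{\sqrt{\min\{s,1-s\}}}=4\sqrt{2h}\le6\sqrt h.
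\]
A set $A$ of measure at least $\frac12$ contains $0$. So $\pi(d_\cW(\cdot,A)\ge r)$ vanishes for $r>6\sqrt h$. For the remaining $r>0$ it is at most $\pi(1)\le e^{-h}\le e^{-\beta r}$.
\end{proof}

\begin{example}[Dependence on $M$]\label{ex:M}
Let $K(0,1)=K(1,0)=\frac12$ and $D=d_\cW(0,1)$. For every $M\ge1$, this fixed chain has $d_\cW$-concentration with profile $Me^{-\lambda r^2/2}$, where $\lambda=2\log(2M)/D^2$. Hence the order $\lambda/\log(2M)$ in Theorem \ref{thm:main} is optimal.
\end{example}

\subsection{Birth and death chains}
To show that the condition $\lambda>\kappa$ is needed, we require a negative curvature bound that loses nothing in the diffusive limit.

\begin{lemma}\label{lem:BD}
Let $a,b>0$ and $q\ge1$, and put $a_k=aq^k$ and $b_k=bq^{-k}$. Consider the chain on $\{0,\dots,n\}$ with rates $K(k,k+1)=a_k$ and $K(k+1,k)=b_{k+1}$ for $0\le k<n$. Then
\[
\Ric(K)\ge-\tfrac12(q-1)(q+3)\max\{aq^n,b\}.
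\]
\end{lemma}

\begin{proof}
Fix a positive density $\rho$ and a function $\psi$. For $0\le k<n$ put
\[
c_k=\pi(k)a_k=\pi(k+1)b_{k+1},\qquad g_k=\psi_{k+1}-\psi_k,\qquad\theta_k=\theta(\rho_k,\rho_{k+1}).
\]
Let $\theta^1_k,\theta^2_k>0$ be the partial derivatives of $\theta$ at $(\rho_k,\rho_{k+1})$, and let $p_k=\rho_{k+1}\theta^2_k/\theta_k$. By homogeneity, $1-p_k=\rho_k\theta^1_k/\theta_k$. We set $\rho_k$, $g_k$, $\theta_k$ and $p_k$ equal to zero outside their ranges.

By \cite[Theorem 4.5]{EM12}, $\Ric(K)\ge-\kappa$ holds if $\cB\ge-\kappa\cA$ for all such $\rho$ and $\psi$. Here $\cA=\sum_kc_k\theta_kg_k^2$ and
\[
2\cB=\sum_{k=0}^{n-1}c_k\Big[\big(\theta^1_k\Delta\rho_k+\theta^2_k\Delta\rho_{k+1}\big)g_k^2-2\theta_kg_k\big(\Delta\psi_{k+1}-\Delta\psi_k\big)\Big].
\]
For $0\le k\le n$, including the endpoints, we have
\[
\Delta\psi_k=a_kg_k-b_kg_{k-1},\qquad\Delta\rho_k\ge a_k\rho_{k+1}+b_k\rho_{k-1}-(a_k+b_k)\rho_k.
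\]
Since $\theta$ is concave and homogeneous, $s\theta^1_k+t\theta^2_k\ge\theta(s,t)$ for all $s,t\ge0$. Since $(x,y)\mapsto\log\theta(e^x,e^y)$ is convex, $\theta(s\rho_k,t\rho_{k+1})\ge s^{1-p_k}t^{p_k}\theta_k$ for all $s,t>0$. These two facts give
\begin{align*}
\theta^1_k\Delta\rho_k+\theta^2_k\Delta\rho_{k+1}
&\ge a_{k+1}q^{p_{k+1}-1}\theta_{k+1}+b_kq^{-p_{k-1}}\theta_{k-1}\\
&\quad-\theta_k\big[(1-p_k)(a_k+b_k)+p_k(a_{k+1}+b_{k+1})\big].
\end{align*}
We insert this and shift the index in the first two terms, using $c_ka_{k+1}=c_{k+1}b_{k+1}$. Writing $p=p_k$, we obtain $2\cB\ge\sum_kc_k\theta_kQ_k$, where
\begin{align*}
Q_k&=a_{k+1}\big(q^{-p}g_{k+1}^2-2g_kg_{k+1}\big)+b_k\big(q^{p-1}g_{k-1}^2-2g_kg_{k-1}\big)\\
&\quad+\big[2(a_k+b_{k+1})-(1-p)(a_k+b_k)-p(a_{k+1}+b_{k+1})\big]g_k^2.
\end{align*}
Completing the two squares gives $Q_k\ge\big(a_k\omega(p)+b_{k+1}\omega(1-p)\big)g_k^2$, with
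\[
\omega(p)=2-(1-p+pq)-q^{1+p}\ge-(q-1)\big(1+(1+q)p\big).
\]
The last inequality uses $q^p\le1-p+pq$. Hence $Q_k\ge-(q-1)(q+3)\max\{a_k,b_{k+1}\}g_k^2$, as required.
\end{proof}

\begin{example}[The biased walk]\label{ex:biased}
Take $q=1$, $a=\frac13$ and $b=\frac23$. Then $\Ric(K)\ge0$ and $\pi(k)\propto2^{-k}$. By Cheeger's inequality, $\lambda_1$ is bounded below uniformly in $n$. By \cite[Proposition 2.12 and Lemma 2.13]{EM12}, $D$ has order $n$. Corollary \ref{cor:diam} thus gives $\lM\ge c/n$. This order is correct, because the density of the uniform measure has entropy of order $n$ and bounded Fisher information.
\end{example}

Our last example discretises the measure $e^{x^2/2}\dd x$ on a long interval.

\begin{proposition}[The threshold]\label{prop:threshold}
For every $\eps>0$ there are a chain and a number $\kappa>0$ such that $\Ric(K)\ge-\kappa$, the measure $\pi$ has $d_\cW$-concentration with profile $5e^4e^{-\kappa r^2/2}$, and $\lM\le\eps\kappa$.
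\end{proposition}

\begin{proof}
Fix $R\ge2$. In Lemma \ref{lem:BD} take $\delta=R/n$, $a=b=\delta^{-2}$ and $q=e^{\delta^2/2}$. Then $\pi(k)\propto e^{(k\delta)^2/2}$ and $q^n=e^{R\delta/2}$. The lemma gives $\Ric(K)\ge-\kappa_n$ with $\kappa_n\to1$. Here and below, limits are taken as $n\to\infty$ with $R$ fixed.

\emph{Distances.} All rates are at least $w=\delta^{-2}q^{-n}$. Let $\ell=\lceil\sqrt n\rceil$, and let $\nu_j$ be the uniform measure on $\{j,\dots,j+\ell-1\}$, for $0\le j\le n-\ell+1$. The linear interpolation from $\nu_j$ to $\nu_{j+1}$ has flux $1/\ell$ on $\ell$ edges. Since $\int_0^1\theta(s,1)^{-1}\dd s=\sum_{i\ge1}i^{-2}<2$, the Cauchy--Schwarz inequality bounds its length \eqref{eq:length} by $\sqrt{(1+2/\ell)/w}$.

The linear interpolation from a point mass in the support of $\nu_j$ to $\nu_j$ has flux at most $1$ on $\ell-1$ edges, and $\mu_s\ge s/\ell$ on that support. Its length is therefore at most $2\ell/\sqrt w$. We associate with each point $k$ the measure $\nu_{\min\{k,n-\ell+1\}}$. The triangle inequality then gives, uniformly in $k$ and $k'$,
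\[
d_\cW(k,k')\le w^{-1/2}\big(\sqrt{1+2/\ell}\,|k-k'|+4\ell\big)=\delta|k-k'|+o(1).
\]
We take $n$ so large that the error term is at most $1/R$.

\emph{Concentration.} Let $Y(k)=R-k\delta$. The law of $Y$ converges to the law on $[0,R]$ with density proportional to $e^{-Ry+y^2/2}$, and the distribution functions converge uniformly. On $[0,R]$ we have $e^{-Ry}\le e^{-Ry+y^2/2}\le e^{-Ry/2}$, so the limiting tail at $s$ is at most $4e^{-Rs/2}$. Hence, for large $n$,
\[
\pi(Y\ge s)\le5e^{-Rs/2}\qquad\text{for all }s\in\R.
\]
As $5e^{-5/2}<\frac12$, every set $A$ with $\pi(A)\ge\frac12$ contains a point where $Y<5/R$. Therefore $d_\cW(\cdot,A)\le Y+6/R$, and
\[
\pi(d_\cW(\cdot,A)\ge r)\le5e^3e^{-Rr/2}.
\]
The left-hand side vanishes for $r>R+1/R$. For $0<r\le R+1/R$ and large $n$, we have $\kappa_nr^2/2\le Rr/2+1$. This proves the concentration bound with $\kappa=\kappa_n$.

\emph{The constant $\lM$.} Take $\rho(k)\propto e^{-(k\delta)^2}$. Let $v\le1$ be the second moment of the standard Gaussian law conditioned on $[0,R]$. By convergence of Riemann sums,
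\[
\cI(\rho)\to4v,\qquad\cH(\rho)\to-v+\log\frac{\int_0^Re^{x^2/2}\dd x}{\int_0^Re^{-x^2/2}\dd x}.
\]
The second limit tends to infinity with $R$. Choosing first $R$ and then $n$ large, we obtain $\lM\le\cI(\rho)/(2\cH(\rho))\le\eps\kappa_n$.
\end{proof}

\end{document}
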